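\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\large\bf Interaction Correction to Weak Localization at All Temperatures}
\vspace{0.3cm}

Aleiner, Altshuler and Gershenson (AAG)~\cite{AAG1,AAG2} tested the proposal~\cite{GZ1} that the dephasing rate stays finite at zero temperature. They calculated $\delta\sigma_{I\times WL}$, the correction to the conductivity that involves both weak localization (WL) and the electron-electron interaction. It is of relative order $1/g^2$, where $g$ is the dimensionless conductance. Their result is an expansion for $T\tau_H\gg\hbar$, where $1/\tau_H$ is the Cooperon gap produced by the magnetic field $H$. The limit $T\to0$ lies outside this range.

Here we (i) find $\delta\sigma_{I\times WL}$ in closed form for {\em every} value of $T\tau_H$, in wires and in films, and (ii) deduce from it the two-loop scaling function of spin-polarized electrons with Coulomb interaction and orbital time-reversal symmetry. The derivation follows the results.

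Several limits have been studied before. Golubev and Zaikin~\cite{GZ2,GZ3} analyzed wires at low temperature. Minkov, Germanenko and Gornyi~\cite{MGG} gave the leading logarithms for a film in a perpendicular field. The inelastic part at $T\tau_H\gg\hbar$ was rederived in Ref.~\cite{MDSA}. The two-loop scaling function with Coulomb interaction is known for spin-polarized electrons without Cooperons~\cite{BBP,Bur}, and for a large number of valleys~\cite{PF}. To our knowledge, neither (i) nor (ii) has been obtained.

We consider the singlet Coulomb interaction, with no bare triplet or Cooper amplitude. We assume $g\gg1$, $\tau\ll\tau_H\ll\tau_\varphi$ and $T\tau\ll\hbar$, where $\tau$ is the elastic time and $\tau_\varphi$ the dephasing time. For a film the field is parallel to the plane.

The correction is a sum over Cooperon channels, each with a sign $\eta$. Spin-polarized electrons have one channel, with $\eta=-1$. Unpolarized electrons have a singlet with $\eta=+1$ and three triplets with $\eta=-1$. Spin-orbit scattering only adds to the gap of the triplets. Put $\theta=2\pi T\tau_H/\hbar$ and define
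\begin{equation}
{\cal S}[f]=-\theta\sum_{n\ge1}n\theta\,f'(n\theta),\qquad
\Delta[f]=\lim_{N\to\infty}\Big[\theta\,{\sum_{n=0}^{N}}{}''f(n\theta)-\int_0^{N\theta}\!f(w)\,dw\Big],
\label{ops}
\end{equation}
where the double prime gives half weight to the two end terms. Each channel contributes
\begin{align}
\delta\sigma_{I\times WL}&=\frac{e^4D\tau_H}{8\pi^2\hbar^2\sigma_1}
\left\{-2\eta\,\Delta[U']-\frac{3\eta\,\zeta(3/2)}{\sqrt\theta}
+{\cal S}\!\left[\frac{\eta}{\sqrt w\,(1+w)^{3/2}}+\frac1{(1+w)^2}\right]\right\},&&d=1,
\label{r1}\\
\delta\sigma_{I\times WL}&=\frac{e^4R_\Box}{16\pi^4\hbar^2}
\left\{-2\eta\left[\theta\mu(1/\theta)+\mu'(1/\theta)\right]
+{\cal S}\!\left[\frac{\ln\frac{\lambda}{1+w}+\eta\ln\frac{\lambda}{w}}{1+w}\right]\right\},&&d=2.
\label{r2}
\end{align}
Here $D$ is the diffusion constant, $\sigma_1$ the conductivity of the wire, $R_\Box$ the sheet resistance, and
\[
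U(w)=\sqrt{1+w}+\frac1{\sqrt{1+w}}-\frac4{1+\sqrt{1+w}},\qquad
\mu(z)=\ln\Gamma(z)-\left(z-\tfrac12\right)\ln z+z-\tfrac12\ln2\pi .
\]
In Eq.~(\ref{r2}), $\lambda=DQ_{\max}^2\tau_H\sim\tau_H/\tau$, where $Q_{\max}$ is the largest momentum transfer. For $\eta=-1$ this cutoff cancels. For $\eta=+1$ the sum is cut off at $w\sim\lambda$. Equation~(\ref{r2}) holds up to an $H$-independent constant.

The first term in each pair of braces comes from real inelastic processes. For $\theta\ll1$ it equals $-\eta\theta^4/120$ in $d=1$ and $-\eta\theta^4/90$ in $d=2$, so it vanishes as $T^4$. Since ${\cal S}[f]\to\int f\,dw$, the braces become
\begin{equation}
-\frac{3\eta\,\zeta(3/2)}{\sqrt\theta}+1+2\eta+{\cal O}(\sqrt\theta)\quad(d=1),
\qquad
\frac{1+\eta}{2}\ln^2\lambda+{\rm const}+{\cal O}(\theta)\quad(d=2).
\label{low}
\end{equation}
The $\theta^{-1/2}$ term is exactly $\delta\sigma_{WL}\delta\sigma_{AA}/2\sigma_1$, where $\delta\sigma_{AA}$ is the Altshuler-Aronov correction~\cite{AA}.

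A zero-temperature dephasing rate of the type proposed in Ref.~\cite{GZ1} would add a power of $\tau_H/\tau$ to these expressions. No such term appears. The term $\propto\tau_H\ln(\tau_H/\tau)$ reported for wires in Eq.~(14) of Ref.~\cite{GZ3} is also absent. For spin-polarized electrons in a film, $\delta\sigma_{I\times WL}$ at $T=0$ {\em does not depend on the field at all}.

For $\theta\gg1$ and four channels with equal gaps, the braces sum to
\begin{align}
&\theta+2\zeta(1/2)\sqrt\theta+11\,\zeta(3/2)/\sqrt\theta+{\cal O}(1/\theta),&&d=1,\nonumber\\
&4\left\{\frac{\pi T\tau_H}{\hbar}\left[\ln\frac{T\tau_H}{\hbar}-1\right]+2\ln\frac{T\tau_H}{\hbar}\right\}+H\text{-independent terms}+o(1),&&d=2.
\label{high}
\end{align}
The first two terms in $d=1$ and the leading term in $d=2$ agree with Eq.~(4) of Ref.~\cite{AAG1}, so the conclusion drawn there stands. Three subleading coefficients differ: that equation has $8$ in place of $11$, $+1$ in place of $-1$, and $3/2$ in place of $2$.

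The field independence at $T=0$ determines the flow of the conductance $g$, in units of $e^2/2\pi\hbar$, with $\ell=\ln(\text{length})$. For spin-polarized two-dimensional electrons with orbital time-reversal symmetry,
\begin{equation}
\frac{dg}{d\ell}=-\frac3\pi-\frac{4A_1+3/2}{\pi^2g}+{\cal O}(g^{-2}),\qquad 4A_1+\tfrac32\approx8.1 .
\label{beta}
\end{equation}
The constant $A_1\approx1.64$ is taken from Ref.~\cite{BBP} [see also Eqs.~(41) and (43) of Ref.~\cite{Bur}]. It is defined by the flow without Cooperons, $dg/d\ell=-2/\pi-4A_1/\pi^2g$.

We now derive these results. Put $e=\hbar=D=1$ and $\gamma=1/\tau_H$, so that the Drude conductivity equals the total density of states $\nu$. With $\int_p=\int d^dp/(2\pi)^d$, define
\[
C_\omega(p)=\frac1{p^2+\gamma+\omega},\quad c_\omega=\int_pC_\omega,\quad c'_\omega=\int_pC_\omega^2,\quad
{\cal D}=\frac1{Q^2+\omega},\quad s=Q^2{\cal D}.
\]
The screened interaction at Matsubara frequency $\omega\ge0$ is $L(Q,\omega)=1/(V^{-1}+\Pi)$, with $\Pi=\nu s$. Steps (a)--(e) show that, for an arbitrary bare interaction $V(Q)$,
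\begin{equation}
\delta\sigma_{I\times WL}=\frac{\eta}{2\pi^2}\int_{-\infty}^{\infty}\!d\xi\,\frac{\xi/2T}{\sinh^2(\xi/2T)}\int_QK(Q,-i\xi)\,{\rm Im}\,L(Q,-i\xi)
-\frac T\pi\sum_{n\ge1}\omega_n\frac{df}{d\omega}(\omega_n).
\label{gen}
\end{equation}
Here $\omega_n=2\pi Tn$ and, with $\bm q=\bm p-\bm Q$,
\begin{align}
K&=\int_p\Big\{C_0^2(p)\,[C_\omega(q)+C_{-\omega}(q)]-2C_0(p)C_\omega(q)C_{-\omega}(q)\Big\},\label{K}\\
f&=-2\eta\int_QL{\cal D}^2\Big[J-\frac{4s}d(1-s)L\Pi\,c_\omega\Big]+2\int_Q\int_pL(Q,0)\,C_\omega^2(p)C_\omega(q),\label{f}\\
J&=\frac{4s}{d}(2-3s)\,c_\omega-Q^2c'_\omega-4\Big(1-\frac2d\Big)\int_p(\bm p\cdot\bm Q)^2C_0^2(p)C_\omega(q).\label{J}
\end{align}
The separation into two thermal factors is that of AAG~\cite{AAG2}.

(a) We use Finkel'stein's replica sigma model~\cite{Fin}. The diffusons are described by a matrix $\hat q$ in Matsubara and replica indices, with $\hat q^2=1$ and action
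\[
S_0=\frac{\pi\nu}4\int d\bm r\,{\rm Tr}\big\{(\nabla\hat q-i[\bm A,\hat q])^2-4h\hat q\big\},\qquad h=\hat\epsilon+\hat\phi .
\]
The field $\phi$ carries the interaction, and its correlator is $TL$. The source $\bm A$ is uniform, has frequency $\Omega>0$, and acts in one replica. The coefficient of $|\bm A|^2$ in the effective action per unit volume is $\Omega\sigma(i\Omega)/T$.

Write the saddle point as $\hat q=R\Lambda R^{-1}$, where $\Lambda={\rm sgn}\,\hat\epsilon$. Let $\tilde h=R^{-1}hR$ and $R^{-1}(\nabla-i\bm A)R=\nabla+\bm a+\bm x$, where $\bm a$ commutes and $\bm x$ anticommutes with $\Lambda$. The subscripts $\parallel$ and $\perp$ denote the commuting and anticommuting parts of other matrices. The saddle-point equation is
\begin{equation}
(\nabla_ix_i+[a_i,x_i])\Lambda+\tilde h_\perp=0 .
\label{saddle}
\end{equation}

To include the Cooperons, we double the matrices: $\hat q\to{\rm diag}(\hat q,\hat q^T)$, $h\to{\rm diag}(h,h^T)$ and $\bm A\to{\rm diag}(\bm A,-\bm A^T)$. In the rotated frame we replace $\Lambda$ by $\Lambda(1-W^2/2)+W$. Apart from the gap term, the part of the action quadratic in $W$ is proportional to
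\[
{\rm Tr}\big\{(\nabla W+[\bm a,W])^2+2x_iWx_iW+2\bm x^2W^2+2\tilde h\Lambda W^2\big\}.
\]
In a given spin channel the Cooperon block of $W$ obeys $\Psi^T=\eta\Psi$. Its independent elements $\psi_{nm}$ have $\epsilon_n>0>\epsilon_m$. Integrating over them gives $S_1={\rm Tr}\ln{\cal L}$, where
\begin{equation}
{\cal L}\psi=-(\nabla+\bm a_++\bm a_-)^2\psi+\gamma\psi+M_+\psi+\psi M_-^T-2\eta\,\bm x_{+-}\cdot\psi^T\bm x_{-+}^T,
\qquad M=\Lambda\tilde h_\parallel+\bm x^2 .
\label{L}
\end{equation}
The blocks $\bm a_+$ and $\bm a_-$ act on the first and second index of $\psi$. At order $A^2$, Eq.~(\ref{L}) gives the usual $\delta\sigma_{WL}=\eta c_0/\pi$.

We have $S_0\propto g$, $L\propto1/g$ and $S_1\propto g^0$. Vertices of odd total order in $\phi$ and $\bm A$ vanish by particle-hole symmetry. Hence $\delta\sigma_{I\times WL}$ comes from just two terms,
\begin{equation}
\langle S_1^{\phi\phi AA}\rangle-\langle S_0^{\phi\phi AA}S_1^{\phi\phi}\rangle_c .
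\label{two}
\end{equation}
The last term of Eq.~(\ref{L}) interchanges the two indices of $\psi$. A contribution to $S_1$ with one interchange has a single closed index line, and is an exchange diagram. A contribution with zero or two interchanges has two lines, and is a Hartree diagram. More interchanges do not occur at fourth order.

(b) Consider the exchange part of $S_1^{\phi\phi AA}$. A static $\phi$ cancels between $M_+$ and $M_-$, so we take $\omega>0$. The index line contains each of $\phi_{\pm\omega}$ and $A_{\pm\Omega}$ once. It therefore stays within four levels $\epsilon$, $\epsilon+\Omega$, $\epsilon+\omega$, $\epsilon+\omega+\Omega$, for a unique $\epsilon$. The coefficient of $|\phi|^2|\bm A|^2$ depends on $\epsilon$ only through the signs of these levels.

Call this coefficient $F_1$ if only the top level is positive. By particle-hole symmetry it is the same if only the bottom level is negative. If two levels are positive, call it $F_2$ for $\omega>\Omega$ and $F_3$ for $\omega<\Omega$. Counting the values of $\epsilon$ gives
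\begin{equation}
\Omega\,\delta\sigma(i\Omega)=\frac T{2\pi}\int_Q\Big[\sum_{\omega>0}2\min(\omega,\Omega)LF_1+\sum_{\omega>\Omega}(\omega-\Omega)LF_2+\sum_{0<\omega<\Omega}(\Omega-\omega)LF_3\Big].
\label{three}
\end{equation}

The first sum is continued in $\Omega$ with the identity
\begin{equation}
\sum_{\omega>0}\min(\omega,\Omega)\,G(\omega)=\sum_{\omega>0}\omega\,[G(\omega)-G(\omega+\Omega)]
\;\longrightarrow\;-\Omega\sum_{\omega>0}\omega\,G'(\omega),\qquad\Omega\to0 .
\label{min}
\end{equation}
Only $F_1$ at $\Omega=0$ is therefore needed.

In $F_2$ the source connects levels of equal sign. Interchanging these levels shows that $F_2$ is even in $\Omega$. At $\Omega=0$ the source commutes with all other matrices and merely shifts the Cooperon momentum, so $F_2=0$. Thus $F_2={\cal O}(\Omega^2)$. After the shift $\omega\to\omega+\Omega$ the second sum is ${\cal O}(\Omega^2)$ term by term, and it does not affect the dc conductivity.

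In $F_3$ it is $\phi$ that connects levels of equal sign. The saddle point is then $\hat q=\Lambda$, with $\bm x=-i\bm A$, and the interchange carries the factor $2\eta|\bm A|^2$. Two insertions of $\phi$ on the same index give $2C_\Omega^2(p)[C_{\Omega+\omega}(q)+C_{\Omega-\omega}(q)]$. One insertion on each index gives $-4C_\Omega(p)C_{\Omega+\omega}(q)C_{\Omega-\omega}(q)$. Hence $F_3=4\eta K$ at $\Omega=0$. This is the kernel for classical noise~\cite{AAK}.

The function $G=(\Omega-\omega)LF_3$ is analytic for $0\le{\rm Re}\,\omega\le\Omega$ and vanishes at $\omega=0$ and $\omega=\Omega$. Therefore
\[
T\sum_{0<\omega<\Omega}G=\int\frac{d\xi}{4\pi i}\coth\frac\xi{2T}\,[G(-i\xi)-G(\Omega-i\xi)]
\;\longrightarrow\;\frac\Omega{4\pi}\int d\xi\,\frac{\xi/2T}{\sinh^2(\xi/2T)}\,F_3\,{\rm Im}\,L .
\]
In the last step we continued $\Omega$ to the imaginary axis, shifted $\xi$ in the second term, and expanded in $\Omega$. This gives the first term of Eq.~(\ref{gen}).

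(c) To find $F_1$, label the positive level $0$. Label the levels at distances $\omega$, $\Omega$ and $\omega+\Omega$ below it $1$, $2$ and $3$. We use the gauge of Kamenev and Andreev~\cite{KA}, in which $\hat q=\Lambda$ solves Eq.~(\ref{saddle}) to first order. In this gauge the connection $\bm{\mathcal A}$, which replaces $-i\bm A$, and the potential have the elements
\[
\bm{\mathcal A}_{01}=\bm{\mathcal A}_{23}=\bm\beta,\quad
\bm{\mathcal A}_{02}=\bm{\mathcal A}_{13}=\bm\alpha,\quad
\phi_{01}=\phi_{23}=\nabla\!\cdot\!\bm\beta,\quad
\phi_{10}=\phi_{32}=-\nabla\!\cdot\!\bar{\bm\beta}.
\]
The transposed elements of $\bm{\mathcal A}$ are $\bar{\bm\beta}$ and $\bar{\bm\alpha}$. Here $\bm\beta=i\bm Qk$ and $\bar{\bm\beta}=-i\bm Q\bar k$, with $k\propto e^{i\bm Q\cdot\bm r}$ and $\bar k\propto e^{-i\bm Q\cdot\bm r}$. In terms of the original fields, $k\bar k=-|\phi|^2{\cal D}^2$ and $\bm\alpha\cdot\bar{\bm\alpha}=-|\bm A|^2$. We keep only terms at most linear in each of $\bm\alpha,\bar{\bm\alpha},k,\bar k$.

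The change of gauge does not alter $F_3$. In that configuration it is a rotation commuting with $\Lambda$. Its second-order remainders are diagonal, and they either cancel between $M_+$ and $M_-$ or are odd in the Cooperon momentum.

Put $R=e^y$, where $y$ anticommutes with $\Lambda$ and starts at second order. To third order, the row $\bm x_m\equiv\bm x_{0m}$ is $\bm x=\bm{\mathcal A}_{+-}+\nabla y-y\bm{\mathcal A}_{--}$. Equation~(\ref{saddle}) becomes
\[
\nabla\cdot\bm x-\bm x\cdot\bm{\mathcal A}_{--}=\phi_{+-}+y\,{\rm diag}(\omega,\Omega,\omega+\Omega)-y\phi_{--}.
\]
Its solution is $y_3=-2\bm\alpha\cdot\bm\beta/(Q^2+\omega+\Omega)$, $y_2=0$ and $y_1=-2i(\bar{\bm\alpha}\cdot\bm Q){\cal D}y_3$. The column $\bar{\bm x}_m\equiv\bm x_{m0}$ is found in the same way. At $\Omega=0$, with $y_3=-2{\cal D}\,\bm\alpha\cdot\bm\beta$ and $\bar y_3=2{\cal D}\,\bar{\bm\alpha}\cdot\bar{\bm\beta}$,
\begin{align*}
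\bm x_1&=\bm\beta+y_3[2{\cal D}\bm Q(\bar{\bm\alpha}\cdot\bm Q)-\bar{\bm\alpha}],&
\bm x_2&=\bm\alpha-y_3\bar{\bm\beta},&
\bm x_3&=i\bm Qy_3,\\
\bar{\bm x}_1&=\bar{\bm\beta}-\bar y_3[2{\cal D}\bm Q(\bm\alpha\cdot\bm Q)-\bm\alpha],&
\bar{\bm x}_2&=\bar{\bm\alpha}+\bar y_3\bm\beta,&
\bar{\bm x}_3&=-i\bm Q\bar y_3 .
\end{align*}

The exchange part of $S_1$ is $-2\eta\sum_{mn}\bm x_m\cdot\bar{\bm x}_n\,{\cal G}_{mn}(\bm r,\bm r)$. Here ${\cal G}$ is the inverse of ${\cal L}$ without its last term, and it is needed to second order. Level $2$ has the propagator $C_0(p)$, and levels $1$ and $3$ have $C_\omega(q)$. The first-order vertices read off from Eq.~(\ref{L}) are
\[
{\cal L}_{13}=-2i\bm q\cdot\bm\alpha,\quad
{\cal L}_{31}=-2i\bm q\cdot\bar{\bm\alpha},\quad
{\cal L}_{23}=2k\,\bm p\cdot\bm Q,\quad
{\cal L}_{32}=-2\bar k\,\bm p\cdot\bm Q .
\]
In the second-order vertices ${\cal L}_{12}$ and ${\cal L}_{21}$, the term $-\bm a^2$ cancels $\bm x^2$. The diagonal second-order vertices give no term linear in all four amplitudes.

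Averaging over the direction of $\bm A$, we obtain $F_1=-2\eta{\cal D}^2(J_0+J_1+J_2)$, where $J_j$ comes from order $j$ in ${\cal G}$:
\begin{align}
J_0&=\frac{4s}d\,[(1-3s)c_\omega+c_0],\qquad
J_1=\frac{8s}d\int_p(\bm p\cdot\bm Q)\,C_0(p)C_\omega(q),\nonumber\\
J_2&=-\int_p\Big[\frac4dQ^2q^2C_\omega^3(q)+4(\bm p\cdot\bm Q)^2C_0^2(p)C_\omega(q)
+\frac8d(\bm q\cdot\bm Q)(\bm p\cdot\bm Q)C_0(p)C_\omega^2(q)\Big].
\label{J2}
\end{align}
The three terms of $J_2$ come from ${\cal G}_{11}$, from ${\cal G}_{22}$, and from ${\cal G}_{12}$ and ${\cal G}_{21}$.

Let $B=\int_pC_0(p)C_\omega(q)$. The identity $2\bm p\cdot\bm Q=C_0^{-1}(p)-C_\omega^{-1}(q)+{\cal D}^{-1}$ gives
\[
J_1=\frac{4s}d(c_\omega-c_0)+\frac{4Q^2}dB .
\]
Integration by parts turns the first term of $J_2$ into $-Q^2c'_\omega$. It turns the third term into
\[
-\frac{4Q^2}dB+\frac8d\int_p(\bm p\cdot\bm Q)^2C_0^2(p)C_\omega(q).
\]
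The terms with $B$ and $c_0$ cancel, and $J_0+J_1+J_2$ equals $J$ of Eq.~(\ref{J}).

(d) The second term of Eq.~(\ref{two}) is the Altshuler-Aronov correction with $L$ replaced by $\delta L=-L^2\delta\Pi$. That correction~\cite{AA} has the form of the first sum in Eq.~(\ref{three}), with $F_1$ replaced by $F_{AA}=-(8\pi\nu/d)Q^2{\cal D}^3$.

The exchange part of $S_1^{\phi\phi}$ is $-2\eta\,\bm\beta\cdot\bar{\bm\beta}\,c_\omega$ for each of $\omega/2\pi T$ pairs of levels. Hence
\begin{equation}
\delta\Pi=\frac{\eta c_\omega}{\pi}\,\omega Q^2{\cal D}^2 .
\label{dPi}
\end{equation}
Since $\omega{\cal D}=1-s$, the product $\delta L\,F_{AA}$ is the term with $L\Pi$ in Eq.~(\ref{f}). The Hartree part of $S_1^{\phi\phi}$ involves only static $\phi$, on which $S_0$ does not depend.

(e) In the Hartree part of $S_1^{\phi\phi AA}$, the replica limit and frequency conservation on each line leave two arrangements.

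In the first, each line carries one $\phi$ and one $\bm A$. This is the product of two density responses of a given sample to a uniform $\bm A$. By gauge invariance each response is proportional to the electric field, and hence to $\Omega$. The product does not contribute to the dc conductivity.

In the second, one line carries $\phi AA$ and the other carries only $\phi$, which is then static. It enters ${\cal L}$ as the difference of its values in two replicas. For each pair of levels of opposite sign at distance $\omega$, the cross term of second order averages to
\[
T\int_Q\int_pL(Q,0)\,C_\omega(p)C_\omega(q).
\]
If $\bm A$ connects levels of equal sign, its effect is ${\cal O}(\Omega^2)$, as for $F_2$. If it connects levels of opposite sign, it shifts $\gamma$ by $\bm x^2=-|\bm A|^2$. This happens for $2\min(\omega,\Omega)/2\pi T$ pairs. Equation~(\ref{min}) then gives the last term of Eq.~(\ref{f}), which completes the derivation of Eq.~(\ref{gen}).

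This static Hartree term does not affect the terms displayed in Eq.~(\ref{high}), but it is essential at $T\tau_H\lesssim1$. For unpolarized electrons the exchange diagrams alone would give the double logarithm in Eq.~(\ref{low}) with the opposite sign.

(f) For the Coulomb interaction $L=1/\Pi$. Using $\int_Qs{\cal D}^2=(d/4)\int_Q{\cal D}^2$, we find
\begin{equation}
\frac{\nu f}2=c'_\omega\Big(c_\omega+\eta\int_Q{\cal D}\Big)-2\eta\Big(\frac2d-1\Big)\Big(c_\omega\int_Q{\cal D}^2+2Y\Big),
\qquad
Y=\int_Q\int_p\frac{(\bm p\cdot\bm Q)^2}{Q^2}\,{\cal D}\,C_0^2(p)C_\omega(q).
\label{fC}
\end{equation}
With $w=\omega\tau_H$, the second term of Eq.~(\ref{gen}) is ${\cal S}[f]/2\pi^2\tau_H$.

In $d=2$ the integral $Y$ converges and the last term of Eq.~(\ref{fC}) is absent. We have $c'_\omega=1/4\pi(\gamma+\omega)$. With the same cutoff on $Q$ in the Hartree and exchange terms, $4\pi c_\omega=\ln[\lambda/(1+w)]$ and $4\pi\int_Q{\cal D}=\ln(\lambda/w)$. This gives the second term of Eq.~(\ref{r2}).

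In $d=1$ let $\kappa_0=\sqrt\gamma$ and $\kappa=\sqrt{\gamma+\omega}$. The Fourier transforms of $C_\omega$ and $p^2C_0^2$ are $e^{-\kappa|r|}/2\kappa$ and $(1-\kappa_0|r|)e^{-\kappa_0|r|}/4\kappa_0$. Since $(\kappa_0+\kappa+\sqrt\omega)^2=2(\kappa_0+\kappa)(\kappa+\sqrt\omega)$,
\[
2Y=\frac1{8\kappa_0\kappa\sqrt\omega\,(\kappa_0+\kappa)}=(c_0-c_\omega)\int_Q{\cal D}^2 .
\]
Therefore
\[
\frac{\nu f}{2}=\frac1{8\kappa^4}+\frac{\eta}{8\kappa^3\sqrt\omega}-\frac{\eta}{4\kappa_0\omega^{3/2}},
\]
which gives the last two terms of Eq.~(\ref{r1}).

In the inelastic term, ${\rm Im}\,L=-\xi/\nu Q^2$. Using $2\omega C_\omega C_{-\omega}=C_{-\omega}-C_\omega$, we write
\[
\int_Q\frac K{Q^2}=\frac{u(\omega)+u(-\omega)}{\omega^2},\qquad
u=\omega I-\omega^2\partial_0I,\qquad
I=\int_Q\int_p\frac{C_0(p)C_\omega(q)}{Q^2}.
\]
Here $\partial_0$ is the derivative with respect to the gap in $C_0$ alone. Because $K=0$ at $Q=0$, the result does not depend on how $1/Q^2$ is regularized.

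In $d=1$ we replace $1/Q^2$ by $-|r|/2$ in real space. This gives $I=-1/[4\kappa_0\kappa(\kappa_0+\kappa)^2]$ and $u=-\tau_HU(w)/8$. In $d=2$ we replace $Q^2$ by $Q^2+\delta^2$ and introduce a Feynman parameter:
\[
I=\frac1{16\pi^2}\int_0^1\frac{dv}{E}\ln\frac{E}{v(1-v)\delta^2},\qquad E=(1-v)\gamma+v(\gamma+\omega).
\]
Then $16\pi^2u=(2+w)\ln(1+w)$, plus a term linear in $w$ that drops out.

After an integration by parts in $\xi$, the Abel-Plana formula turns the first term of Eq.~(\ref{gen}) into $(2\eta/\pi^2\nu)\,\Delta[du/dw]$. In $d=1$ this is the first term of Eq.~(\ref{r1}). In $d=2$ Stirling's formula gives $\Delta[\ln(1+w)]=-\theta\mu(1/\theta)$ and $\Delta[1/(1+w)]=-\mu'(1/\theta)$. This yields the first term of Eq.~(\ref{r2}).

The $\theta^4$ laws follow from the Euler-Maclaurin formula, with
\[
U=\frac w2-\frac{3w^3}{32}+\frac{w^4}8+\dots,\qquad \mu(z)=\frac1{12z}-\frac1{360z^3}+\dots
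\]
Equation~(\ref{high}) follows from $U=w^{1/2}-\frac52w^{-1/2}+\dots$ at large $w$ and from the expansion of $\ln\Gamma(z)$ at small $z$. The coefficient $11$ consists of $5$ from the inelastic term and $6$ from $\delta\sigma_{WL}\delta\sigma_{AA}/2\sigma_1$.

There are four checks besides the agreement with the leading terms of AAG. First, for $\gamma\to\infty$, $F_1$ reduces to $(2-3s)F_{AA}\,\delta\sigma_{WL}/\nu$. This is the change of $F_{AA}$ under the WL shift of $D$. Second, in $d=2$ the function $J$ contains no $C_0$. Thus no interaction at high frequency can alter the coefficient of the WL logarithm. Third, for $\eta=-1$ the cutoff cancels between the Hartree and exchange terms, as the Pauli principle requires.

Fourth, for the singlet the cutoff enters through the Cooper amplitude $\gamma_c$ that the Coulomb interaction generates in a disordered film~\cite{Fin}. In the one-loop equations [Eqs.~(37a) and (37d) of Ref.~\cite{Bur}], $d\gamma_c/d\ell=1/\pi g$ at zero triplet and Cooper amplitudes, and $dg/d\ell$ contains $2\gamma_c/\pi$. They give $\delta g=\ell^2/\pi^2g$ with $\ell=\frac12\ln\lambda$, in exact agreement with Eq.~(\ref{low}).

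(g) To derive Eq.~(\ref{beta}), we take the sigma model to be renormalizable, as in Ref.~\cite{BBP}. Spin-polarized electrons have no local Cooper amplitude. With Coulomb interaction $g$ is then the only dimensionless coupling, and its two-loop coefficient does not depend on the renormalization scheme.

Let $T\ll\gamma$. Up to the length $L_H$ at which the Cooperons are cut off, $dg/d\ell=-3/\pi-B_O/g$. From $L_H$ to the thermal length $L_T$, $dg/d\ell=-2/\pi-B_U/g$, with $B_U=4A_1/\pi^2$. Let $\ell_H$ and $\ell_T$ be the logarithms of these lengths in units of the mean free path. Up to constants,
\begin{equation}
g=g_0-\frac{\ell_H}\pi-\frac{2\ell_T}\pi-\frac{(B_O-B_U)\ell_H+B_U\ell_T}{g_0}.
\label{flow}
\end{equation}

Both lengths have one-loop corrections. By Eq.~(\ref{dPi}), the Cooperons shift $D$ by $\delta D/D=-\ell_H/\pi g_0$ at $\omega\ll\gamma$. They therefore shift $\ell_T$ by $-\ell_H/2\pi g_0$.

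The length $L_H$ is set by the pole of the zero-frequency Cooperon. Write $L_H^{-2}=\gamma(1+\rho\,\ell_H/g_0)$, so that $\ell_H$ is shifted by $-\rho\,\ell_H/2g_0$. Here $\rho=\rho_0+\rho_I$, where $\rho_0$ is the value without interaction. The interaction part is read off from the self-energy ${\cal G}_{22}$, the middle term of Eq.~(\ref{J2}). For $\omega\gg\gamma,p^2$, comparison with $F_{AA}$ shows that this term changes $C_0$ by $-(\delta\sigma_{AA}/\nu)\,p^2C_0^2$. It renormalizes the coefficient of $p^2$ and leaves the gap unchanged. Since $\delta\sigma_{AA}/\nu=-2\ell_H/\pi g_0$ for these frequencies, $\rho_I=2/\pi$.

The field-dependent term of order $1/g_0$ in Eq.~(\ref{flow}) is therefore
\[
\Big[B_U-B_O+\frac{\rho_0}{2\pi}+\frac1{\pi^2}+\frac1{\pi^2}\Big]\frac{\ell_H}{g_0}.
\]
Without interaction, the two-loop coefficient is zero with time-reversal symmetry and $1/2\pi^2$ without it~\cite{Weg}. The diagrams with no interaction line thus contribute $[1/2\pi^2+\rho_0/2\pi]\,\ell_H/g_0$. The difference between the two expressions is $\delta\sigma_{I\times WL}$. By Eq.~(\ref{low}) with $\eta=-1$, it has no field-dependent logarithm. Hence $B_O=B_U+3/2\pi^2$, which is Eq.~(\ref{beta}).

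These results have consequences for experiments in the range $T\tau_H\ll\hbar$. In a wire, the temperature-independent coefficient $\sum(1+2\eta)$ equals $3$ for strong spin-orbit scattering and $-1$ for polarized spins. It vanishes for unpolarized electrons without spin-orbit scattering. In a film, the double logarithm comes from the singlet channel only and disappears when the spins are polarized. For a polarized film, Eq.~(\ref{beta}) puts the crossover to the insulator at a length proportional to $g_0^{-(4A_1+3/2)/9}e^{\pi g_0/3}$.

A fit to data would also have to include second-order WL without interaction and any bare triplet or Cooper amplitude, and we have not attempted one. Equations~(\ref{r1}) and (\ref{r2}) are complete at order $1/g^2$ and do not describe the weak-field regime $\tau_H\gtrsim\tau_\varphi$.

\begin{thebibliography}{99}
\bibitem{AAG1} I.L. Aleiner, B.L. Altshuler, and M.E. Gershenson, Phys. Rev. Lett. {\bf 82}, 3190 (1999).
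\bibitem{AAG2} I.L. Aleiner, B.L. Altshuler, and M.E. Gershenson, Waves Random Media {\bf 9}, 201 (1999); cond-mat/9808053.
\bibitem{GZ1} D.S. Golubev and A.D. Zaikin, Phys. Rev. Lett. {\bf 81}, 1074 (1998).
\bibitem{GZ2} D.S. Golubev and A.D. Zaikin, cond-mat/9907494.
\bibitem{GZ3} A.D. Zaikin and D.S. Golubev, cond-mat/9911316.
\bibitem{MGG} G.M. Minkov, A.V. Germanenko, and I.V. Gornyi, Phys. Rev. B {\bf 70}, 245423 (2004); cond-mat/0403289.
\bibitem{MDSA} F. Marquardt, J. von Delft, R.A. Smith, and V. Ambegaokar, cond-mat/0510556; J. von Delft, F. Marquardt, R.A. Smith, and V. Ambegaokar, cond-mat/0510557.
\bibitem{BBP} M.A. Baranov, I.S. Burmistrov, and A.M.M. Pruisken, Phys. Rev. B {\bf 66}, 075317 (2002).
\bibitem{Bur} I.S. Burmistrov, arXiv:1901.10412.
\bibitem{PF} A. Punnoose and A.M. Finkel'stein, Science {\bf 310}, 289 (2005).
\bibitem{AA} B.L. Altshuler and A.G. Aronov, in {\em Electron-Electron Interactions in Disordered Systems}, edited by A.L. Efros and M. Pollak (North-Holland, Amsterdam, 1985). The form used here is Eq.~(2.27) of Ref.~\cite{AAG2}.
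\bibitem{Fin} A.M. Finkel'stein, Sov. Phys. JETP {\bf 57}, 97 (1983); JETP Lett. {\bf 45}, 46 (1987).
\bibitem{AAK} B.L. Altshuler, A.G. Aronov, and D.E. Khmelnitskii, J. Phys. C {\bf 15}, 7367 (1982).
\bibitem{KA} A. Kamenev and A. Andreev, Phys. Rev. B {\bf 60}, 2218 (1999).
\bibitem{Weg} S. Hikami, Phys. Rev. B {\bf 24}, 2671 (1981); F. Wegner, Nucl. Phys. B {\bf 316}, 663 (1989).
\end{thebibliography}

\end{document}
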